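# Quenched invariance principles for stationary random fields without ergodicity and beyond Hannan's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reding and Zhang proved a quenched functional central limit theorem for randomly centred sums of a stationary random field. They assume Hannan's condition and the ergodicity of one coordinate shift. We remove the ergodicity assumption and strictly weaken the projective condition. We also prove the quenched invariance principle, without centring, under the Maxwell–Woodroofe condition. The required integrability is $L^2\log^{r-1}L$, where $r$ is the number of independently growing side lengths, and it is optimal among Orlicz conditions.

## 1. Setting and results

### 1.1 Notation

Let $T_1,\dots,T_d$ be commuting automorphisms of a probability space. Put $U_qg=g\circ T_q$ and $U^ig=g\circ T^i$ for $i\in\mathbb Z^d$. Inequalities between multi-indices, strict or not, are meant in every coordinate. We write $|n|=\prod_q n_q$, and $n_A$ for the restriction of $n$ to $A\subset[d]=\{1,\dots,d\}$. The notation $n\to\infty$ means $\min_q n_q\to\infty$. Let $\mathbb D=\{1,2,4,\dots\}$.

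Let $\mathcal F_i=T^{-i}\mathcal F_0$ be an increasing commuting filtration: $E_iE_j=E_{i\wedge j}$, where $E_i=E[\,\cdot\mid\mathcal F_i]$. Let $E^q_l$ be the conditional expectation given $\mathcal F^q_l=\bigvee_{i:\,i_q\le l}\mathcal F_i$. These operators commute, $E_i=\prod_qE^q_{i_q}$, and $U^iE^q_l=E^q_{l+i_q}U^i$. Put
$$P_i=\prod_q(E^q_{i_q}-E^q_{i_q-1}),\qquad \mathcal M=P_0L^2 .$$
Thus $\mathcal M$ is the space of orthomartingale differences.

For $f\in L^2(\mathcal F_0)$ let $X_i=U^if$ and
$$S_n(f)=\sum_{\mathbf 1\le i\le n}X_i,\qquad \bar S_n(f)=\prod_q(I-E_0^q)S_n(f),\qquad \bar W_n(t)=\frac{\bar S_{\lfloor nt\rfloor}(f)}{\sqrt{|n|}},\quad t\in[0,1]^d .$$
Empty sums are zero, and $\bar S_n$ is the centred sum of [RZ]. We call $f$ *regular* if $f=\sum_{i\le0}P_if$. Let $P^\omega$ denote the conditional law given $\mathcal F_0$, and let $\Phi_r(x)=x^2\log^{r-1}(1+x)$, with Luxemburg norm $\|\cdot\|_{\Phi_r}$.

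### 1.2 The best previous results

The strongest quenched theorem for fields that I know of is the following. It extends work of Peligrad and Volný [PV] on orthomartingales and of Zhang, Reding and Peligrad [ZRP].

**Theorem A** (Reding and Zhang [RZ]). *Suppose that some $T_q$ is ergodic and that $f$ is regular. If $\sum_{u\ge0}\|P_0X_u\|_{\Phi_d}<\infty$, then for almost every $\omega$, $\bar W_n$ converges in law under $P^\omega$ to a multiple of the Brownian sheet as $n\to\infty$. Along cubes, $\sum_{u\ge0}\|P_0X_u\|_2<\infty$ suffices.*

They also obtain convergence without centring, along cubes and along rectangles respectively, under
$$\sum_{u\ge\mathbf 1}\frac{\|E_{\mathbf 1}X_u\|_2}{|u|^{1/2}}<\infty,\qquad\qquad \sum_{u\ge\mathbf 1}\frac{\|E_{\mathbf 1}X_u\|_{\Phi_d}}{\Phi_d^{-1}(|u|)}<\infty .\tag{1}$$

More is known under the stationary measure (the *annealed* case). The invariance principle holds under Hannan's condition [VW] and under the Maxwell–Woodroofe condition [G]. Volný [V19, V26] proved annealed convergence without an ergodic $T_q$. The limit then need not be Gaussian [WW, GLV].

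For $d=1$, the quenched invariance principle is due to Cuny and Volný [CV] under Hannan's condition, and to Cuny and Merlevède [CM] under the Maxwell–Woodroofe condition. Criteria of $L^1$ type, such as the annealed ones in [CDM], are of a different kind and are not treated here.

### 1.3 New results

Fix a partition of $[d]$ into $r$ classes and a number $\kappa\ge1$. Put $\Phi=\Phi_r$ and
$$\mathcal N=\{n\ge\mathbf 1:\ n_q\le\kappa n_{q'}\text{ whenever $q,q'$ are in the same class}\}.$$
For $r=d$, the set $\mathcal N$ consists of all rectangles. For $r=1$ it contains the cubes, and $L^\Phi=L^2$.

We use two kinds of condition. The first is the Maxwell–Woodroofe condition
$$\sum_{n\ge\mathbf 1}|n|^{-3/2}\|E_{\mathbf 1}S_n(f)\|_\Phi<\infty.\tag{MW}$$
The second depends on a set $J\subset[d]$, with complement $K$, and an exponent $p\in[2,\infty)$:
$$\sum_{u\in\mathbb N_0^J}\ \sum_{L\in\mathbb D^K}\bigg\|\Big(\frac1{|L|}\sum_{k\in\mathbb N_0^K}\Big|\sum_{0\le v<L}P_0X_{(u,k+v)}\Big|^p\Big)^{1/p}\bigg\|_\Phi<\infty .\tag{C$_{J,p}$}$$
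For $J=[d]$ this is Hannan's condition $\sum_u\|P_0X_u\|_\Phi<\infty$. For $J=\emptyset$, $p=2$, $r=1$ and regular $f$, it is the dyadic form of (MW). Exponents $p>2$ give new fields, even when $d=1$ (Section 6.1).

We view $\bar W_n$ in the separable Banach space spanned, in the uniform norm, by $C([0,1]^d)$ and the functions of $\lfloor nt\rfloor$, $n\ge\mathbf 1$. Let $d_2$ be the quadratic Wasserstein distance between laws on this space. It is complete, and $d_2$-convergence is equivalent to weak convergence together with uniform integrability of the squared norm [Vi, Ch. 6].

**Theorem 1.** *Let $f$ be a finite sum of functions in $L^2(\mathcal F_0)$, each satisfying (MW) or some (C$_{J,p}$). No ergodicity is assumed.*

**(a)** *For almost every $\omega$, the law of $\bar W_n$ under $P^\omega$ converges for $d_2$, as $n\to\infty$ in $\mathcal N$, to a law $\mu_\omega$ on $C([0,1]^d)$.*

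**(b)** *Almost surely $\mu_{T_q\omega}=\mu_\omega$ for every $q$. So if the $\mathbb Z^d$-action is ergodic, $\mu_\omega$ is non-random and equals the annealed limit. If some $T_q$ is ergodic, $\mu_\omega$ is the law of $\sigma$ times a Brownian sheet, where $\sigma^2=\lim_{n\in\mathcal N}E\bar S_n(f)^2/|n|$.*

**(c)** *If $f$ satisfies (MW), then $E_0\max_{m\le n}|S_m(f)-\bar S_m(f)|^2=o(|n|)$ along $\mathcal N$, almost surely and in $L^1$. Hence (a) and (b) hold without centring.*

Theorem A is the special case in which $J=[d]$, $r\in\{1,d\}$ and one $T_q$ is ergodic. Each condition in (1) implies the corresponding (MW), because $\sum_{n\ge u}|n|^{-3/2}\le3^d|u|^{-1/2}$ and $\Phi_d^{-1}(x)\le C\sqrt x$ for $x\ge1$.

To my knowledge, the following are new:

- quenched convergence for $d\ge2$ without an ergodic $T_q$, even for bounded orthomartingale differences;
- the quenched theorem under (MW) for $d\ge2$, even for Bernoulli fields;
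- the conditions (C$_{J,p}$) with $J\neq[d]$ and $p>2$, in every dimension.

The integrability cannot be lowered. In [PV] this was shown for $d=r=2$ and the functions $x^2\log^{1-\varepsilon}(1+x)$.

**Theorem 2.** *Let $r\ge2$ and $\kappa\ge2$, and let $\Psi$ be a Young function with $\Psi(x)=o(\Phi_r(x))$ as $x\to\infty$. There are a Bernoulli system and $f\in\mathcal M\cap L^\Psi$ such that, almost surely, $\bar W_n$ does not converge in law under $P^\omega$ along $\mathcal N$.*

Such an $f$ satisfies both Hannan's condition and (MW) in the norm of $L^\Psi$.

Section 3 reduces Theorem 1 to bounded orthomartingale differences. Section 4 treats these without ergodicity. No earlier central limit theorem for fields is used.

## 2. Tools

Call $(\xi_i)_{\mathbf 1\le i\le n}$ a *difference array over* $\mathcal G$ if, for each direction $q$, there is a filtration $(\mathcal H^q_l)_{l\ge0}$ with $\mathcal G\subset\mathcal H^q_0$ such that $\xi_i$ is $\mathcal H^q_{i_q}$-measurable and $E[\xi_i\mid\mathcal H^q_{i_q-1}]=0$. Put $M^*=\max_{m\le n}\|\sum_{i\le m}\xi_i\|$.

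**Lemma 3.** *Let $2\le p,s<\infty$. For $\ell^p$-valued and for real difference arrays, respectively,*
$$E[M^{*2}\mid\mathcal G]\le C_{d,p}\sum_iE[\|\xi_i\|^2\mid\mathcal G],\tag{2}$$
$$E[M^{*s}\mid\mathcal G]^{2/s}\le C_{d,s}\sum_iE[|\xi_i|^s\mid\mathcal G]^{2/s}.\tag{3}$$

*Proof.* Under almost every conditional law given $\mathcal G$, the array is a difference array for its natural filtrations. So we may take $\mathcal G$ trivial.

Doob's inequality removes the maximum one direction at a time, since the maximum over the remaining directions is a nonnegative submartingale. This is Cairoli's argument.

For martingale difference sequences, $\|\sum\xi_i\|^2\le C\sum\|\xi_i\|^2$ holds in $L^2(\ell^p)$ because $\ell^p$ is 2-uniformly smooth [Pi]. It holds in $L^s$ by the Burkholder and Minkowski inequalities. Apply it in each direction in turn. ∎

For a family $Z=(Z_m)_{m\ge\mathbf 1}$ in $L^2$, put
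$$\rho_n(Z)=\Big(\frac1{|n|}E_0\max_{m\le n}Z_m^2\Big)^{1/2},\qquad \|Z\|_*=E\sup_{n\in\mathcal N}\rho_n(Z)+\sup_{n\in\mathcal N}\|\rho_n(Z)\|_2 .$$
Define $\|Z\|_+\le\|Z\|_*$ by replacing both suprema with upper limits as $n\to\infty$ in $\mathcal N$. Call $Z$ *approximable* if
$$\inf\{\|Z-S(D)\|_+:\ D\in\mathcal M\cap L^\infty\}=0 .$$

Approximable families form a vector space that is closed for $\|\cdot\|_*$. If $Z_m=\sum_aZ^a_m$ in $L^2$ for each $m$, then $\rho_n(Z)\le\sum_a\rho_n(Z^a)$. Hence such a $Z$ is approximable whenever every $Z^a$ is and $\sum_a\|Z^a\|_*<\infty$.

The operators $Q_q=E^q_0U_q$ commute and are positive contractions of $L^1$, $L^\infty$ and $L^\Phi$. We have $Q_q^l=E_0^qU_q^l$ for $l\ge1$, and $Q^ig=E_0U^ig$ for $i\ge0$ and $g\in L^1(\mathcal F_0)$. Put $\mathrm{Av}_n=|n|^{-1}\sum_{\mathbf 1\le i\le n}Q^i$.

**Lemma 4.** *If $\rho_n(Z)^2\le\mathrm{Av}_{2n}(b^2)$ for all $n$, then $\|Z\|_*\le C\|b\|_\Phi$.*

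*Proof.* We may assume $\|b\|_\Phi=1$, so that $E[b^2\log^{r-1}(e+b^2)]\le C$. Then $\|\rho_n(Z)\|_2\le\|b\|_2\le C$.

Let $M_c$ be the maximal operator of the averages over cubes of the $Q_q$ with $q$ in the $c$-th class. For $g\ge0$,
$$\sup_{n\in\mathcal N}\mathrm{Av}_{2n}g\le\kappa^dM_1\cdots M_rg .$$
For commuting positive $L^1$–$L^\infty$ contractions, the cubic maximal operator is of weak type $(1,1)$ (Dunford–Schwartz, Brunel; see [K, §6.3]). Since $M_c$ also contracts $L^\infty$, we get $\lambda P(M_cg>\lambda)\le CE[g1_{g>\lambda/2}]$. Integration over $\lambda\ge1$ gives, for $a\ge0$,
$$E[M_cg\,\log^a(e+M_cg)]\le C+CE[g\log^{a+1}(e+g)].$$
Thus $EM_2\cdots M_r(b^2)\le C$. The weak-type inequality for $M_1$ now gives $E(M_1\cdots M_r(b^2))^{1/2}\le C$. ∎

**Lemma 5.** *Let $\emptyset\ne B\subset[d]$, and let $\phi\in L^\infty(\mathcal F_0)$ satisfy $E^q_{-1}\phi=0$ for all $q\notin B$. Put*
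$$R_n=\max_{0\le j\le n_B}\ \max_{l\le n_{B^c}}\Big|\sum_{\mathbf 1\le i\le l}U^{(j,i)}\phi\Big| .$$
*Then $\|E_0R_n^2\|_\infty=o(|n|)$ as $n\to\infty$.*

*Proof.* Apply (3) with $s=4$ for each $j$, and sum over $j$. This gives $E_0R_n^4\le C|n_B||n_{B^c}|^2=C|n|^2/|n_B|$. ∎

We also need a dyadic identity. For commuting linear operators $(V_q)_{q\in K}$, put $\Sigma_L=|L|^{-1}\sum_{0\le v<L}V^v$. In one variable, $\Sigma_L-\Sigma_{2L}=\frac12(I-V^L)\Sigma_L$. Telescoping in each variable gives
$$2^{-\#K}\sum_{L\in\mathbb D^K,\ L<2^N\mathbf 1}\ \prod_{q\in K}(I-V_q^{L_q})\,\Sigma_L=I+\sum_{L\in\{1,2^N\}^K\setminus\{\mathbf 1\}}\pm\,\Sigma_L .\tag{4}$$

## 3. Approximation by orthomartingales

In one dimension, dyadic maximal inequalities under (MW) go back to Peligrad and Utev [PU]. Combining a maximal inequality with a dense class follows [CV] and [C].

**Proposition 6.** *If $f$ satisfies (MW), then $S(f)$ is approximable.*

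*Proof.* **Step 1.** We show that for $h\in L^\Phi(\mathcal F_0)$ and $L\ge\mathbf 1$,
$$\Big\|S\Big(\prod_q(I-Q_q^{L_q})h\Big)\Big\|_*\le C|L|^{1/2}\|h\|_\Phi .\tag{5}$$

Fix $n$. Let $H=\{q:L_q>n_q\}$ and $g=\prod_{q\in H}(I-Q_q^{L_q})h$. Then $|g|\le b:=\prod_{q=1}^d(I+Q_q^{L_q})|h|$, where $b$ does not depend on $n$ and $\|b\|_\Phi\le2^d\|h\|_\Phi$. For $q\notin H$ write
$$I-Q_q^{L_q}=(I-E_0^q)U_q^{L_q}+(I-U_q^{L_q}).$$
Expanding the product gives one term for each partition $[d]=A\sqcup B\sqcup H$, namely
$$\prod_{q\in B}(I-U_q^{L_q})\phi,\qquad\text{where }\ \phi=\prod_{q\in A}(I-E^q_0)U_q^{L_q}g .$$
For $m\le n$, the sum $S_m$ of this term has the form
$$\sum_{\mathbf 1\le j\le2n_{B\cup H}}c_m(j)\sum_{\mathbf 1\le i\le m_A}U^{(i,j)}\phi .$$
Here $|c_m|\le1$, and $c_m$ is supported on at most $2^d|L_{B\cup H}|$ points. Indeed, the sum telescopes in the directions of $B$, and $m_q<L_q$ for $q\in H$.

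For $q\in A$, the variable $U^{(i,j)}\phi$ is $\mathcal F^q_{i_q+L_q}$-measurable and is annihilated by $E^q_{i_q}$. Fix $j$ and a residue class $a$ modulo $L_A$. The variables with $i\equiv a$ and $\mathbf 1\le i\le n_A$ then form a difference array over $\mathcal F_0$. Let $M^*_{a,j}$ be its maximal function. By Cauchy–Schwarz and (2),
$$E_0\max_{m\le n}S_m^2\le2^d|L|\sum_{a,j}E_0M_{a,j}^{*2}\le C|L|\sum_{i,j}E_0(U^{(i,j)}\phi)^2 .$$

Each $I-E^q_{i_q}$ contracts the conditional $L^2$ norm given $\mathcal F_0$. Hence $E_0(U^{(i,j)}\phi)^2\le Q^{(i+L_A,j)}(b^2)$. As $i+L_A\le2n_A$, we obtain $\rho_n^2\le C|L|\,\mathrm{Av}_{2n}(b^2)$. Lemma 4 gives (5).

**Step 2.** We show that $S(\prod_q(I-Q_q)g)$ is approximable for every $g\in L^\Phi(\mathcal F_0)$. Bounded functions are dense in $L^\Phi(\mathcal F_0)$, so by (5) with $L=\mathbf 1$ we may take $g$ bounded. Expand the product using
$$I-Q_q=(I-E^q_{-1})+(U_q^{-1}-I)Q_q .$$
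One term is $P_0g\in\mathcal M\cap L^\infty$. Each other term is $\prod_{q\in B}(U_q^{-1}-I)\phi$ with $B$ and $\phi$ as in Lemma 5. Its partial sums telescope in the directions of $B$ and are bounded by $2^dR_n$. They therefore have $\|\cdot\|_+=0$.

**Step 3.** Let $a(n)=\|\sum_{0\le v<n}Q^vf\|_\Phi=\|E_{\mathbf 1}S_n(f)\|_\Phi$. This function is subadditive in each coordinate. In each coordinate with $L_q\ge2$, average the subadditivity inequality over the splitting points in $[L_q/4,3L_q/4]$. For $L\in\mathbb D^d$ this gives
$$a(L)\le4^d|L|^{-1}\sum_{L/4\le k\le L}a(k).$$
So by (MW) the functions $h_L=|L|^{-1}\sum_{0\le v<L}Q^vf$ satisfy
$$\sum_{L\in\mathbb D^d}|L|^{1/2}\|h_L\|_\Phi\le C\sum_{k\ge\mathbf 1}|k|^{-3/2}a(k)<\infty .$$
By (4) with $V_q=Q_q$, we have $f=2^{-d}\sum_L\prod_q(I-Q_q^{L_q})h_L$ in $L^\Phi$. Each summand has the form treated in Step 2. By (5), the $\|\cdot\|_*$ norms of the corresponding partial sums are summable. ∎

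**Proposition 7.** *If $f$ satisfies (C$_{J,p}$), then $\bar S(f)$ is approximable.*

*Proof.* Put $x_u=P_0X_u$. Since $\bar S_m(f)=\sum_{\mathbf 1\le i\le m}P_iS_m(f)$,
$$\bar S_m(f)=\sum_{\mathbf 1\le i\le m}U^i\sum_{0\le u\le m-i}x_u=\sum_{u\ge0}S_{m-u}(x_u).\tag{6}$$

Consider arrays $z=(z_k)_{k\in\mathbb N_0^K}$ with entries in $\mathcal M$. Let $|z|_p$ be the random $\ell^p$ norm of $z$. Put $(\tau_qz)_k=z_{k+e_q}$ and $\Delta_L=\prod_{q\in K}(I-\tau_q^{L_q})$. For $u\in\mathbb N_0^J$ define
$$Z^{u,L}_m(z)=\sum_{k\ge0}S_{m-(u,k)}\big((\Delta_Lz)_k\big).$$

**Step 1.** We show that
$$\|Z^{u,L}(z)\|_*\le C|L|^{1-1/p}\,\big\||z|_p\big\|_\Phi .\tag{7}$$
For $m\le n$,
$$Z^{u,L}_m(z)=\sum_{\mathbf 1\le i\le n}1_{\{i_J\le m_J-u\}}\,U^i\sum_{0\le k\le m_K-i_K}(\Delta_Lz)_k .$$
In one variable, comparison of coefficients shows that for every $l\in\mathbb Z$,
$$\sum_{0\le k\le l}(z_k-z_{k+L})=\sum_{0\le v<L}1_{\{v\le l\}}z_v-\sum_{l<k\le l+L}1_{\{k\ge L\}}z_k .$$
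Apply this in every direction of $K$. We get
$$Z_m^{u,L}(z)=\sum_{K=A\sqcup B}(-1)^{\#B}\sum_{0\le v<L_A}Y_m^{A,v},$$
where
$$Y^{A,v}_m=\sum_{m_B<w\le m_B+L_B}\ \ \sum_{\mathbf 1\le i\le(m_J-u,\;m_A-v,\;n_B)}\xi_i(w),\qquad \xi_i(w)=1_{\{w-i_B\ge L_B\}}\,U^iz_{(v,w-i_B)} .$$

For fixed $A$ and $v$, the $\xi_i$ form an $\ell^p(\mathbb Z^B)$-valued difference array over $\mathcal F_0$. Moreover $|\xi_i|_p\le U^i\beta_v$, where $\beta_v=|z_{(v,\cdot)}|_p$. Hölder's inequality in $w$ gives $|Y_m^{A,v}|\le|L_B|^{1-1/p}M^*$. By (2),
$$\rho_n(Y^{A,v})\le C|L_B|^{1-1/p}\big(\mathrm{Av}_n\beta_v^2\big)^{1/2}.$$
Sum over $v$ by Cauchy–Schwarz, and use $\sum_{0\le v<L_A}\beta_v^2\le|L_A|^{1-2/p}|z|_p^2$. This yields
$$\rho_n(Z^{u,L}(z))\le C|L|^{1-1/p}\big(\mathrm{Av}_n|z|_p^2\big)^{1/2}.$$
Since $\mathrm{Av}_n\le2^d\mathrm{Av}_{2n}$, Lemma 4 gives (7).

**Step 2.** We show that $Z^{u,L}(z)$ is approximable if $|z|_p\in L^\Phi$. First discard all but finitely many entries of $z$. Then replace each remaining $z_k$ by $P_0(z_k1_{|z_k|\le R})$ with $R$ large. By dominated convergence and (7), the change is arbitrarily small in $\|\cdot\|_*$.

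The resulting family is a finite sum of families $(S_{m-v}(\phi))_m$ with $v\ge0$ and $\phi\in\mathcal M\cap L^\infty$. The difference $S_m(\phi)-S_{m-v}(\phi)$ is a sum of a fixed number of terms $S_{m'}(\phi)-S_{m'-e_q}(\phi)$ with $m'\le m$. It has $\|\cdot\|_+=0$ by Lemma 5 with $B=\{q\}$.

**Step 3.** Let $z^{u,L}_k=|L|^{-1}\sum_{0\le v<L}x_{(u,k+v)}$. Condition (C$_{J,p}$) says exactly that
$$\sum_{u,L}|L|^{1-1/p}\,\big\||z^{u,L}|_p\big\|_\Phi<\infty .$$
By (4) with $V_q=\tau_q$, we have $x_{(u,\cdot)}=2^{-\#K}\sum_L\Delta_Lz^{u,L}$, entrywise in $L^2$. For each $m$, (6) involves only finitely many entries. Hence $\bar S_m(f)=2^{-\#K}\sum_{u,L}Z_m^{u,L}(z^{u,L})$, and Steps 1 and 2 finish the proof. ∎

## 4. Orthomartingales without ergodicity

We argue by induction on $d$, replacing the sum in one direction by a conditionally Gaussian field. Two ingredients are borrowed. The comparison of the quadratic variation with its invariant projection, through an equality of moments, is from Volný's annealed proof [V19, V26]. The blocking in Step 3 follows [PV]. Here the equality of moments comes from Gaussian randomisation and a multiple ergodic theorem.

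The induction needs a more flexible setting. A *$d$-system* is a probability space with commuting automorphisms $T_1,\dots,T_d$ and σ-fields $\mathcal G,\mathcal F^1,\dots,\mathcal F^d$ such that
$$\mathcal G\subset\mathcal F^q\subset T_q^{-1}\mathcal F^q,\qquad\mathcal G\subset T_q^{-1}\mathcal G,\qquad T_{q'}^{-1}\mathcal F^q=\mathcal F^q\quad(q'\ne q).$$
The conditional expectations need not commute. The setting of Section 1 is the case $\mathcal G=\mathcal F_0$, $\mathcal F^q=\mathcal F^q_0$.

In this section, $\mathcal F_l^q=T_q^{-l}\mathcal F^q$, $E_0=E[\,\cdot\mid\mathcal G]$ and $Q=E_0U_d$. Note that $E_0U_d^b=Q^bE_0$ for $b\ge0$.

Let $\mathcal M_*$ be the space of variables $D$ with all moments finite such that, for every $q$, $D$ is $\mathcal F^q_0$-measurable and $E[D\mid\mathcal F^q_{-1}]=0$. A *step function* is a map $\psi:(0,1]^d\to\mathcal M_*$ that is constant on the cells of a finite product grid of intervals $(a,b]$.

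Let $\zeta^q_b$ be independent standard normal variables, independent of the system. Define
$$W_n(\psi)=\frac1{\sqrt{|n|}}\sum_{\mathbf 1\le i\le n}U^i\psi(i/n),\qquad W^\zeta_n(\psi)=\frac1{\sqrt{|n|}}\sum_{\mathbf 1\le i\le n}\zeta^1_{i_1}\cdots\zeta^d_{i_d}\,U^i\psi(i/n),$$
and $\gamma_n(\psi)=EW_n^\zeta(\psi)^4$. When $d=0$, $\psi$ is a single random variable, both sums equal $\psi$, and there is no limit to take.

By (3) and Jensen's inequality, $E_0|W_n(\psi)|^s\le CE_0\big[|n|^{-1}\sum_iU^i\max_t|\psi(t)|^s\big]$. The $L^2$ maximal ergodic theorem, applied in each direction, gives
$$\sup_nE_0|W_n(\psi)|^s\in L^2\qquad(2\le s<\infty).\tag{8}$$

**Lemma 8.** *The limit $\gamma(\psi)=\lim_{n\to\infty}\gamma_n(\psi)$ exists.*

*Proof.* We use Austin's theorem [A, Theorem 1.1]. It states that, for commuting measure-preserving $\mathbb Z^k$-actions $R_a$ and finitely many bounded functions $f_a$, the averages of $\prod_af_a\circ R_a^v$ over $v$ in a Følner sequence converge in $L^2$, to a limit independent of the sequence. By truncation and Hölder's inequality, the expectations of these averages also converge for four functions in $L^4$.

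Expand $\gamma_n(\psi)$ and apply Wick's formula to the $\zeta^q$ in each direction. This gives $3^d$ terms of the form
$$\frac1{|n|^2}\sum_{\mathbf 1\le i,j\le n}E\prod_{a=1}^4U^{\lambda_a(i,j)}\psi\big(\lambda_a(i,j)/n\big).$$
Here $\lambda_a:\mathbb Z^{2d}\to\mathbb Z^d$ is a homomorphism whose $q$-th coordinate is either $i_q$ or $j_q$.

The grid of $\psi$ cuts the range of $(i,j)$ into a fixed number of boxes, on each of which the four values of $\psi$ are constant. As $n\to\infty$, the sides of each box tend to infinity and its relative volume converges. Apply Austin's theorem on each box, with $R_a^{(i,j)}=T^{\lambda_a(i,j)}$. ∎

**Proposition 9.** *For every step function $\psi$ of every $d$-system, as $n\to\infty$:*

1. *the conditional law of $W_n(\psi)$ given $\mathcal G$ converges weakly, almost surely;*
2. *$EW_n(\psi)^4\to\gamma(\psi)$.*

*Proof.* We first note a consequence of assertion 1. By (8), $E_0W_n(\psi)^4$ converges almost surely and in $L^1$ to the fourth moment of the limit law. By polarisation,
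$$E_0[W_n(\psi^1)\cdots W_n(\psi^4)]\ \text{ converges a.s. and in }L^1\tag{9}$$
for any four step functions.

The case $d=0$ is trivial. Assume the proposition for all $(d-1)$-systems, and write $n=(n',N)$. Let $I_c$ be the grid intervals of $\psi$ in direction $d$, with lengths $\ell_c$. Let $\psi_c(t')=\psi(t',t_d)$ for $t_d\in I_c$. With $\mathcal I$ the $T_d$-invariant σ-field, put
$$F_{c}=W_{n'}(\psi_c),\qquad V_{c}=E[F_c^2\mid\mathcal I],\qquad V=\sum_c\ell_cV_c .$$
These depend on $n'$ but not on $N$.

**Step 1: a Gaussian extension.** Let $D_a$ be the finitely many values of $\psi$. For $\lambda=(a,i')$ with $i'\in\mathbb Z^{d-1}$, put $D_\lambda=U^{(i',0)}D_a$ and $\lambda_q=i'_q$. Define
$$\Gamma_{\lambda\nu}=E[D_\lambda D_\nu\mid\mathcal I]=\lim_{N\to\infty}\frac1N\sum_{b=1}^NU_d^b(D_\lambda D_\nu).\tag{10}$$
Enlarge the space by fields $G^c=(G^c_\lambda)_\lambda$ which, given $\omega$, are independent centred Gaussian fields with covariance $\Gamma(\omega)$.

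For $q<d$, extend $T_q$ by shifting the index $i'$ of these fields by $e_q$. The extension preserves the measure, because $U_q\Gamma_{\lambda\nu}=\Gamma_{\lambda+e_q,\nu+e_q}$. Keep $\mathcal G$, and replace $\mathcal F^q$ by
$$\tilde{\mathcal F}^q=\mathcal F^q\vee\sigma(G^c_\lambda:\lambda_q\le0,\ \text{all }c).$$
This is a $(d-1)$-system.

We claim that its space $\mathcal M_*$ contains every $U_d^bD_a$ and every $G^c_{(a,0)}$. Measurability and finiteness of moments are clear. Fix $q<d$. Let $H$ be bounded and $\mathcal F^q_{-1}$-measurable, and let $\Xi$ be a finite real linear combination of the Gaussian variables with index $\nu_q\le-1$.

By (10), the variance $v$ of $\Xi$ given $\omega$ is $\mathcal F^q_{-1}$-measurable. Also by (10), the covariance $w$ of $\Xi$ and $G^c_{(a,0)}$ given $\omega$ satisfies $E[w\mid\mathcal F^q_{-1}]=0$. Hence
$$E[U_d^bD_a\,He^{\mathrm i\Xi}]=E[U_d^bD_a\,He^{-v/2}]=0,\qquad E[G^c_{(a,0)}He^{\mathrm i\Xi}]=\mathrm iE[wHe^{-v/2}]=0 .$$
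The functions $He^{\mathrm i\Xi}$ form a multiplicative class generating $\tilde{\mathcal F}^q_{-1}$. The claim follows.

Let $\hat\psi_c$ be $\psi_c$ with each value $D_a$ replaced by $G^c_{(a,0)}$, and let $\hat\psi=\sum_c\sqrt{\ell_c}\,\hat\psi_c$. Given $\omega$, the variables $W_{n'}(\hat\psi_c)$ and $W_{n'}(\hat\psi)$ are centred normal, with variances $V_c$ and $V$.

**Step 2: $\gamma(\hat\psi)=\gamma(\psi)$.** Let $F_c^\zeta=W^\zeta_{n'}(\psi_c)$. Let $U_d$ and $E[\,\cdot\mid\mathcal I]$ act with $\zeta$ held fixed. Integrate out $\zeta^d$ and apply the mean ergodic theorem. For fixed $n'$, as $N\to\infty$,
$$\gamma_{(n',N)}(\psi)=3E\Big(\frac1N\sum_c\sum_{b/N\in I_c}U_d^b(F_c^\zeta)^2\Big)^2\longrightarrow3E\Big(\sum_c\ell_cE[(F^\zeta_c)^2\mid\mathcal I]\Big)^2=\gamma_{n'}(\hat\psi).$$
Now let $n'\to\infty$. By Lemma 8 the joint limit exists, so the iterated limit equals it.

**Step 3: the quadratic variation.** Fix $c$ and put
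$$Y_{n',k}=\frac1k\sum_{b=1}^kU_d^bF_c^2-V_c .$$
We prove that
$$E_0Y_{n',N}^2\to0\quad\text{a.s. as }(n',N)\to\infty.\tag{11}$$

First fix $k$, and write $\hat F=W_{n'}(\hat\psi_c)$. Then
$$E_0[(U_d^bF_c)^2V_c]=E_0[(U_d^bF_c)^2\hat F^2],\qquad 3E_0V_c^2=E_0\hat F^4,\qquad U_d^bF_c=W_{n'}(U_d^b\psi_c).$$
So $E_0Y_{n',k}^2$ is a fixed linear combination of expressions (9) for the extended system. By induction it converges, almost surely and in $L^1$, to some $y_k$ as $n'\to\infty$. By (8), the variables
$$H_{k,R}=\sup_{n'\ge R\mathbf 1}E_0Y^2_{n',k}$$
are integrable. They decrease to $y_k$ as $R\to\infty$.

We next show that $Ey_k\to0$. Let $\chi(t',t_d)=\psi_c(t')$ and
$$\psi^{[k]}=k^{-1/2}\sum_{b=1}^k\zeta^d_b\,U_d^b\psi_c .$$
Adjoin the variables $\zeta^d_b$ to $\mathcal F^1,\dots,\mathcal F^{d-1}$, and let $T_1,\dots,T_{d-1}$ fix them. Then $\psi^{[k]}$ is a step function of a $(d-1)$-system, and $\gamma_{n'}(\psi^{[k]})=\gamma_{(n',k)}(\chi)$.

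Since $V_c$ is the conditional expectation of $k^{-1}\sum_bU_d^bF_c^2$ given $\mathcal I$,
$$3EY_{n',k}^2=3E\Big(\frac1k\sum_{b=1}^kU_d^bF_c^2\Big)^2-3EV_c^2=EW_{n'}(\psi^{[k]})^4-EW_{n'}(\hat\psi_c)^4 .$$
Apply assertion 2 in dimension $d-1$ to both terms. Step 2, applied to $\chi$, gives $\gamma(\hat\psi_c)=\gamma(\chi)$. Therefore
$$3Ey_k=\lim_{n'\to\infty}\gamma_{(n',k)}(\chi)-\gamma(\chi).$$
By Lemma 8 this tends to $0$ as $k\to\infty$.

Finally, let $m=\lfloor N/k\rfloor$. Since $U_dV_c=V_c$,
$$Y_{n',N}=\frac kN\sum_{l=0}^{m-1}U_d^{lk}Y_{n',k}+\frac1N\sum_{b=mk}^{N-1}U_d^bY_{n',1}.$$
This is a convex combination. So for $n'\ge R\mathbf 1$,
$$E_0Y_{n',N}^2\le\frac kN\sum_{l=0}^{m-1}Q^{lk}H_{k,R}+\frac1N\sum_{b=mk}^{N-1}Q^bH_{1,1}.$$
By the Dunford–Schwartz ergodic theorem, the first term converges almost surely to a variable of mean at most $EH_{k,R}$. By the same theorem $Q^bH_{1,1}/b\to0$ almost surely, so the second term tends to $0$. Thus $E\limsup_nE_0Y_{n',N}^2\le EH_{k,R}$. Letting $R\to\infty$ and then $k\to\infty$ proves (11).

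**Step 4: conclusion.** Write $W_n(\psi)=\sum_{b=1}^N\xi_b$, where $\xi_b=N^{-1/2}U_d^bF_c$ for $b/N\in I_c$. These are martingale differences for $(\mathcal F^d_b)_{b\ge0}$. The variable $V$ is $\mathcal F^d_0$-measurable, being a limit of backward ergodic averages. Put
$$\Theta_n=\Big|\sum_b\xi_b^2-V\Big|+\sum_b\xi_b^4 .$$

Then $E_0\Theta_n\to0$ almost surely. For the first term, write the sum over each $I_c$ as a difference of two initial sums, and use (11) and (8). For the second,
$$E_0\sum_b\xi_b^4\le\frac1{N^2}\sum_{b=1}^NQ^b\Big(\sum_c\sup_{n'}E_0F_c^4\Big)=O(1/N)\quad\text{a.s.}$$

McLeish's theorem [M] states that the row sums of a martingale difference array converge to $N(0,v)$ if $\max_b|\xi_b|\to0$ in $L^2$ and $\sum_b\xi_b^2\to v$ in probability. By contradiction and compactness of $[0,R]$, it has the following uniform form. For $\varepsilon,R>0$ there is $\delta>0$ such that, for every finite martingale difference sequence and every constant $v\in[0,R]$,
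$$E\Big|\sum\xi_b^2-v\Big|+E\sum\xi_b^4\le\delta\quad\Longrightarrow\quad\big|Ee^{\mathrm i\sum\xi_b}-e^{-v/2}\big|\le\varepsilon .$$
Apply this to the conditional law of $(\xi_b)$ given $\mathcal F^d_0$, and then take $E_0$:
$$\big|E_0e^{\mathrm iW_n(\psi)}-E_0e^{-V/2}\big|\le\varepsilon+\frac2R\sup_{n'}E_0V+\frac2\delta E_0\Theta_n .$$
Now $E_0e^{-V/2}=E_0e^{\mathrm iW_{n'}(\hat\psi)}$, and the same argument applies to any multiple of $\psi$. So almost surely, for all rational $\theta$,
$$E_0e^{\mathrm i\theta W_n(\psi)}-E_0e^{\mathrm i\theta W_{n'}(\hat\psi)}\to0 .$$

The conditional laws are tight by (8). Hence those of $W_n(\psi)$ have the same limit as those of $W_{n'}(\hat\psi)$, which converge by induction. This proves assertion 1. By the remark at the start of the proof, the induction hypothesis and Step 2,
$$\lim_nEW_n(\psi)^4=\lim_{n'}EW_{n'}(\hat\psi)^4=\gamma(\hat\psi)=\gamma(\psi).$$
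This proves assertion 2. ∎

**Corollary 10.** *The limit law in Proposition 9 is invariant under every $T_q$. If some $T_q$ is ergodic, it is $N\big(0,\int E\psi(t)^2dt\big)$.*

*Proof.* Let $h=\lim E_0e^{\mathrm i\theta W_n(\psi)}$. By orthogonality, $\|U_qW_n(\psi)-W_n(\psi)\|_2^2=O(1/n_q)$. Since $E_0U_qE_0=E_0U_q$, it follows that $E_0U_qh=h$. As $\|U_qh\|_2=\|h\|_2$, this forces $U_qh=h$.

For the second claim, relabel the directions so that $T_d$ is ergodic. Then $V=\sum_c\ell_cEF_c^2$ is deterministic, and by orthogonality it tends to $\int E\psi(t)^2dt$. ∎

## 5. Proof of Theorem 1

**Bounded differences.** Let $f=D\in\mathcal M\cap L^\infty$, so that $\bar S(D)=S(D)$. A linear combination of values of $\bar W_n$ equals $W_n(\psi)$ with $\psi=\sum_k\theta_k1_{(0,t_k]}D$. Apply Proposition 9 with rational $\theta_k$ and $t_k$. Almost surely, all finite-dimensional laws at rational points converge under $P^\omega$.

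Let $\tilde W_n$ be the multilinear interpolation of $\bar W_n$ between the points $i/n$. Then
$$\tilde W_n(t)-\tilde W_n(t')=|n|^{-1/2}\sum_ic_iU^iD,\qquad |c_i|\le1,\quad\sum_i|c_i|\le|n|\,\|t-t'\|_1 .$$
By (3), the $s$-th moment of this increment under $P^\omega$ is at most $C\|t-t'\|_1^{s/2}$. Take $s>2d$. Kolmogorov's criterion then bounds the $s$-th moment of a Hölder norm of $\tilde W_n$, uniformly in $n$.

This gives tightness of $\tilde W_n$ and uniform integrability of its squared uniform norm. It also gives $E_0\|\tilde W_n-\bar W_n\|_\infty^2\to0$, because $\bar W_n(t)=\tilde W_n(\lfloor nt\rfloor/n)$.

Hence (a) holds, with a limit $\mu^D_\omega$. By Corollary 10 this limit is invariant. If some $T_q$ is ergodic, it is the law of $\|D\|_2$ times a Brownian sheet.

**Part (c).** Conditional Jensen gives $\rho_n(E^q_0Z)\le\rho_n(Z)$. So for $D\in\mathcal M$,
$$\|\bar S(f)-S(D)\|_+\le2^d\|S(f)-S(D)\|_+ .$$
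Under (MW), Proposition 6 therefore shows that $\bar S(f)$ is approximable and that $\|S(f)-\bar S(f)\|_+=0$. The latter is the estimate in (c).

**Parts (a) and (b).** By the last paragraph, Proposition 7 and linearity, $\bar S(f)$ is approximable. Choose $D_j\in\mathcal M\cap L^\infty$ with $\|\bar S(f)-S(D_j)\|_+\le2^{-j}$. Then
$$\varepsilon_j:=\limsup_{n\in\mathcal N}\rho_n\big(\bar S(f)-S(D_j)\big)\longrightarrow0\quad\text{a.s.}$$

Let $\nu_{n,\omega}$ be the law of $\bar W_n$ under $P^\omega$. Coupling the two processes under $P^\omega$ gives
$$\limsup_{n\in\mathcal N}d_2(\nu_{n,\omega},\mu_\omega^{D_j})\le\varepsilon_j(\omega).$$
Hence $d_2(\mu_\omega^{D_j},\mu_\omega^{D_k})\le\varepsilon_j+\varepsilon_k$. By completeness, $\mu^{D_j}_\omega$ converges to some $\mu_\omega$, and then $\nu_{n,\omega}\to\mu_\omega$. Invariance and concentration on $C([0,1]^d)$ pass to the limit. If the action is ergodic, $\mu_\omega$ is almost surely constant, and integrating over $\omega$ identifies it with the annealed limit.

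Finally,
$$\limsup_{n\in\mathcal N}\Big|\,|n|^{-1/2}\|\bar S_n(f)\|_2-\|D_j\|_2\Big|\le2^{-j}.$$
So $\sigma$ exists and equals $\lim_j\|D_j\|_2$. This identifies $\mu_\omega$ when some $T_q$ is ergodic. ∎

By (6), $E\bar S_n(f)^2=\sum_{0\le k<n}\|\sum_{0\le u\le k}P_0X_u\|_2^2$. Under Hannan's condition we thus recover the formula $\sigma=\|\sum_{u\ge0}P_0X_u\|_2$ of [RZ].

## 6. Strictness and optimality

### 6.1 The class of fields is strictly larger

Let $0\ne\xi\in\mathcal M\cap L^\Phi$ and $\alpha\in\ell^2(\mathbb N_0)$. Consider the linear field
$$f=\sum_{u\ge0}\alpha_{u_1}\cdots\alpha_{u_d}U^{-u}\xi,\qquad\text{for which}\qquad P_0X_u=\alpha_{u_1}\cdots\alpha_{u_d}\,\xi .$$
Put $w_l=(\alpha_k+\dots+\alpha_{k+l-1})_{k\ge0}$. The series in (C$_{\emptyset,p}$) equals
$$\|\xi\|_\Phi\Big(\sum_{l\in\mathbb D}l^{-1/p}\|w_l\|_{\ell^p}\Big)^d .$$
If $\sum\alpha_k$ converges and its sequence of tails lies in $\ell^p$, then $\sup_l\|w_l\|_{\ell^p}<\infty$, and the series is finite. So *Theorem 1 applies whenever $\sum\alpha_k$ converges at some polynomial rate*. Hannan's condition requires absolute convergence.

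For a concrete family, take $\xi$ bounded and $1<\beta<2$. Let $\alpha_0=1$ and $\alpha_1=\alpha_2=\alpha_3=0$. For $j\ge1$, split $[4^j,4^{j+1})$ into $3\cdot2^j$ blocks of length $2^j$. Put $\alpha_k=\pm2^{-\beta j}$ there, with the sign alternating from block to block.

Then $\alpha\in\ell^2\setminus\ell^1$, and the tails are $O(k^{-(\beta-1)/2})$. So Theorem 1 applies, while Hannan's condition fails.

For $k\in[4^j,4^{j+1})$ we have $|w_l(k)|\le2\min(l,2^j)2^{-\beta j}$. Hence $\|w_l\|_{\ell^2}^2\le Cl^{4-2\beta}$. Conversely, let $l=2^j\ge4$. At least $l^2/2$ indices $k$ lie in the first quarter of a block of length $l$ other than the last. For these, $|w_l(k)|\ge l^{1-\beta}/2$. Hence $\|w_l\|_{\ell^2}^2\ge l^{4-2\beta}/8$. There are two consequences.

- If $\beta>3/2$, then (3) gives $\|E_{\mathbf 1}S_n\|_4\le C|n|^{2-\beta}$. So (MW) holds and no centring is needed.
- If $\beta<3/2$, then $l^{-d}\|S_{l\mathbf 1}\|_2^2\ge\|\xi\|_2^2\,(\|w_l\|^2_{\ell^2}/l)^d$ is unbounded. But $\|S_{l\mathbf 1}\|_2=O(l^{d/2})$ under (MW), by Proposition 6. The same bound holds for regular functions under Hannan's condition, by orthogonality and the triangle inequality. So $f$ is not even a sum of functions of these two classical kinds.

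### 6.2 Proof of Theorem 2

The construction develops the one in [PV]. Replacing $\Psi$ by $\Psi(x)+x^2$, we may assume $\Psi(x)\ge x^2$. Let
$$B(k,N)=\{n\in\mathcal N:\ n\ge k\mathbf 1,\ |n|\le N\}.$$

For fixed $k$ and large $N$, we have $\#B(k,N)\ge c_0N\log^{r-1}N$ with $c_0=c_0(d)>0$. To see this, let $d_c$ be the size of the $c$-th class. For integers $a_c\ge\log_2k$, consider the box on which $2^{a_c}\le n_q<2^{a_c+1}$ for every $q$ in class $c$. If
$$\log_2N-2d<\sum_cd_ca_c\le\log_2N-d,$$
the box lies in $B(k,N)$ and has at least $4^{-d}N$ points. These boxes are disjoint, and their number is of order $\log^{r-1}N$.

Since $\Psi=o(\Phi_r)$, we can choose integers $N_k$ such that the sets $B_k=B(k,N_k)$ are nonempty and $\sum_k\Psi(\sqrt{kN_k})/\#B_k<\infty$.

Take independent variables $\epsilon_i$ and $\eta^k_i$, for $i\in\mathbb Z^d$ and $k\ge1$. Here $\epsilon_i$ is a symmetric sign and $\eta_i^k$ is Bernoulli with mean $1/\#B_k$. Use the shifts and the natural filtration of this i.i.d. field, and put
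$$f=\epsilon_0\,\sup_k\sqrt{kN_k}\;\eta^k_{-N_k\mathbf 1}.$$
Then $E\Psi(|f|)\le\sum_k\Psi(\sqrt{kN_k})/\#B_k<\infty$, and $f\in\mathcal M$.

The events $\{\eta^k_{n-N_k\mathbf 1}=1\text{ for some }n\in B_k\}$ are independent, and each has probability at least $1-e^{-1}$. So almost surely infinitely many of them occur.

For $n\in B_k$, the variable $\eta^k_{n-N_k\mathbf 1}$ is $\mathcal F_0$-measurable. When it equals $1$, we have $|X_n|\ge\sqrt{k|n|}$ with $P^\omega$-probability one. Since $X_n$ is a signed sum of $2^d$ partial sums, it follows that $P^\omega(\|\bar W_n\|_\infty\ge2^{-d}\sqrt k)=1$.

As $n\ge k\mathbf 1$, almost every $\omega$ thus admits a sequence $n\to\infty$ in $\mathcal N$ along which the laws of $\bar W_n$ are not tight. ∎
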